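\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theo:char}{Theorem~\ref{char}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Alg{\operatorname{Alg}}
\newcommand\Pw{\lambda\textnormal{-Pw}}
\newcommand\colim{\operatorname{colim}}
\newcommand\op{\operatorname{op}}
\newcommand\eps{\varepsilon}
\newcommand\ck{\mathcal K}
\newcommand\cl{\mathcal L}
\newcommand\ct{\mathcal T}
\newcommand\cv{\mathcal V}
\newcommand\LL{\mathbb L}
\newcommand\EE{\mathbb E}

\begin{document}
\title[Enriched equational theories through free objects]
{Enriched equational theories through free objects}
\author{Claude}
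\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y and Tendas characterized the $\cv$-categories of models of
$\lambda$-ary {\em enriched equational theories} by means of monads, of
projective generators, and of enriched Lawvere theories. We give a short and
elementary proof of their theorem in its full generality. All the required
equivalences of $\cv$-categories come from one comparison argument, which only
asks to recognize the {\em free objects} on the arities. For equational theories
this is done as in the classical construction of the term algebra.
\end{abstract}
\keywords{Enriched categories, Universal algebra, Monads, Free algebras}
\subjclass{18D20, 03C05, 18C05, 18C15}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Birkhoff's universal algebra~\cite{Bi}, the free algebra of a variety consists
of terms, two of which are identified when they agree throughout the variety.
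Lawvere~\cite{La} and Linton~\cite{Li} reversed this point of view: starting from
a forgetful functor, they recovered the operations as natural transformations
between its powers, and so related varieties to theories and to monads.

Over a symmetric monoidal closed base $\cv$, natural operations were studied by
Dubuc~\cite{Du}, and presentations of finitary monads by Kelly and
Power~\cite{KP}. The correspondence between these monads and enriched Lawvere
theories is due to Power~\cite{Po}; it was later extended by Bourke and
Garner~\cite{BG}, and by Arkor and McDermott~\cite{AM}, through nerve theorems.
Free algebras for equational systems were constructed by Fiore and
Hur~\cite{FH}, while Lucyshyn-Wright and Parker~\cite{LP} presented enriched
monads by equations between natural operations.

Rosick\'y and Tendas~\cite{RT} then introduced recursively generated enriched
terms, and showed that equations between these already suffice (see~\cite{Te}
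for a version with more general terms). Their main result
\cite[Theorem~5.14]{RT} is the following, where $\cv$ is locally
$\lambda$-presentable as a closed category; the terminology is recalled in the
next sections.

\begin{theo:char}
For any $\cv$-category $\ck$, these conditions are equivalent:
\begin{enumerate}
\item $\ck\simeq\Mod(\EE)$, with $\EE$ an extended $\lambda$-ary equational theory;
\item $\ck\simeq\Mod(\EE)$, with $\EE$ a $\lambda$-ary equational theory;
\item $\ck\simeq\Alg(T)$, with $T$ a $\lambda$-ary monad on $\cv$;
\item $\ck$ is cocomplete, and some object of $\ck$ is a $\lambda$-presentable,
$\cv$-projective strong generator;
\item $\ck\simeq\Pw(\ct,\cv)$, with $\ct$ a $\cv_\lambda$-theory.
\end{enumerate}
\end{theo:char}

The proof in~\cite{RT} rests on four substantial results: the monad--theory
correspondence of~\cite{BG}, Bird's theorem on limits of locally presentable
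$\cv$-categories~\cite{Bird}, the description of enriched functors by means of
actions \cite[9.2]{LT}, and the enriched monadicity theorem. The proof below
invokes none of them. Besides the Yoneda lemma, it needs only Freyd's
representability theorem and the elementary facts about $\cv$ and about algebras
of a monad that are listed in Section~\ref{background}.

{\bf Contents of the paper.} In Section~\ref{algebraic} we isolate the properties
shared by the forgetful $\cv$-functors in the theorem, and show that a comparison
between two such is an equivalence as soon as it preserves the free objects on
the arities (Proposition~\ref{comparison}). This is applied three times. For
monads its hypothesis holds by definition, and for $\cv_\lambda$-theories it is
the Yoneda lemma.

The third application, Proposition~\ref{term-model}, is the one that concerns
terms. We take all natural operations as function symbols and {\em all} valid
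equations as axioms, so that there is no list of axioms to be found or verified.
Freeness is then expressed by the familiar formula
$$h\circ t(\eta)=t(x),$$
where $\eta$ is the insertion of the generators. Function symbols make the formula
apply to every element, change of variables makes $h$ a morphism of $\cv$, and
power terms make it a homomorphism. In particular, we never have to rebuild an
algebra for a monad, or an enriched functor, out of a model.

What remains is the existence of free models and of colimits, which follows from
a single solution set argument (Section~\ref{languages}). The same argument gives,
in Section~\ref{birkhoff-section}, a brief proof of the Birkhoff theorem
of~\cite{RT}.

The ingredients are classical, and our contribution lies in putting them together.
The proof of Proposition~\ref{comparison} follows that of Beck's monadicity
theorem~\cite{Be,Du}, and the idea of comparing monads only on presentable objects
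underlies~\cite{Po}. The language of all natural operations comes
from~\cite{La,Li,Du}; the equations valid in a class of algebras were considered
in~\cite{Bi} and, in the enriched case, in~\cite{LP}. Obtaining solution sets from
generated subalgebras is the method of \cite[V.6]{ML}.

\section{Background notions}\label{background}

\subsection{Enrichment}

Throughout, $\lambda$ is a regular cardinal and $\cv=(\cv_0,\otimes,I)$ is a
symmetric monoidal closed category such that $\cv_0$ is locally
$\lambda$-presentable, and its $\lambda$-presentable objects include $I$ and are
closed under $\otimes$. We write $A^X$ for the internal hom $[X,A]$. We choose a
small full subcategory $\cv_\lambda$ of $\lambda$-presentable objects which
contains $I$ and a copy of every such object, and is closed under $\otimes$ and
under chosen $\lambda$-small coproducts.

Our reference for enriched categories is~\cite{Ke}. Colimits in a $\cv$-category
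are meant in the enriched sense, and {\em cocomplete} means that small conical
colimits and copowers exist. We use the following facts about ordinary categories.
\begin{enumerate}
\item[(a)] $\cv_0$ is complete and cocomplete, and each object is the
$\lambda$-filtered colimit of the canonical diagram of objects of $\cv_\lambda$
over it \cite[Chapter~1]{AR}. Thus $\cv_\lambda$ is {\em dense}: any family of
functions $\cv_0(Y,A)\to\cv_0(Y,B)$, natural in $Y\in\cv_\lambda$, is given by
composition with a unique morphism $A\to B$.
\item[(b)] $\cv_0$ is cowellpowered and has (strong epi, mono) factorizations
\cite[1.58, 1.61]{AR}. We call the mono part of a morphism its {\em image}.
\item[(c)] Let $Q$ be a limit-preserving set-valued functor on a complete, locally
small category. Then $Q$ is representable if it has a {\em solution set}, that is,
a set of elements $q_i\in QA_i$ such that every element of every $QA$ has the form
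$(Qm)(q_i)$ \cite[V.6, Theorem~3]{ML}.
\end{enumerate}
For $X\in\cv_\lambda$ the functor $(-)^X$ preserves $\lambda$-filtered colimits.
Indeed, by (a) this can be tested with the functors $\cv_0(Z,-)$ for
$Z\in\cv_\lambda$, and $\cv_0(Z,(-)^X)\cong\cv_0(Z\otimes X,-)$.

The next standard observation (see \cite[Section~4.8]{Ke}) allows us to check
universal properties in the underlying category.

\begin{lemma}\label{powers}
Let $\ck$ be a $\cv$-category with powers, and let $P\colon\ck\to\cv$ preserve
them. If $r\colon I\to PR$ is a universal element of the ordinary functor
$\cv_0(I,P-)$, then the induced $\cv$-natural map $\ck(R,-)\to P$ is invertible.
\end{lemma}
\begin{proof}
Applying $\cv_0(W,-)$ to the component at $A$ gives, up to isomorphism, the
function $\ck_0(R,A^W)\to\cv_0(I,P(A^W))$ induced by $r$. This is bijective for
every $W\in\cv$.
\end{proof}

Taking $P=\lim_d\ck(D_d,-)$, we see that in such a $\ck$ every ordinary colimit of
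a small diagram $D$ is an enriched one.

\subsection{Theories and monads}

Monads are always $\cv$-monads on $\cv$; they are {\em $\lambda$-ary} when they
preserve $\lambda$-filtered colimits. The $\cv$-category $\Alg(T)$ has powers, and
its forgetful $\cv$-functor is conservative and has the left adjoint
$X\mapsto(TX,\mu_X)$; see~\cite{Du}. On underlying categories, the forgetful
functor creates all those colimits that are preserved by $T$ and by $T^2$
\cite[4.3.2]{Bo}.

In $\cv_\lambda^{\op}$ the power of $X$ by $Z\in\cv_\lambda$ is $Z\otimes X$. A
{\em $\cv_\lambda$-theory} is a $\cv$-category $\ct$ equipped with an
identity-on-objects $\cv$-functor $\tau\colon\cv_\lambda^{\op}\to\ct$ that
preserves these powers. We write $\Pw(\ct,\cv)$ for the full subcategory of
$[\ct,\cv]$ on the $\cv$-functors that preserve them as well.

Given $U\colon\ck\to\cv$, a parallel pair in $\ck$ is {\em $U$-split} if its image
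under $U$ has a split coequalizer. Finally, an object $G$ of $\ck$ is a
{\em strong generator} if $\ck(G,-)\colon\ck\to\cv$ is conservative,
{\em $\lambda$-presentable} if $\ck(G,-)$ preserves $\lambda$-filtered colimits,
and {\em $\cv$-projective} if $\ck(G,-)$ preserves coequalizers of
$\ck(G,-)$-split pairs.

\section{Algebraic functors}\label{algebraic}

Let $U\colon\ck\to\cv$ be a $\cv$-functor, and write $U^X$ for $U(-)^X$. An object
$R\in\ck$, together with a morphism $\eta\colon X\to UR$, is {\em free on $X$} if
the induced map $\ck(R,-)\to U^X$ is invertible. We call a small diagram $D$ in
$\ck$ {\em admissible} if it is $\lambda$-filtered or is a $U$-split pair. Since
split coequalizers are absolute, the colimit of $UD$ is then preserved by every
functor that preserves $\lambda$-filtered colimits; in particular, by $(-)^X$ for
$X\in\cv_\lambda$.

\begin{defi}\label{alg}
We say that $U\colon\ck\to\cv$ is {\em $\lambda$-algebraic} if:
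\begin{enumerate}
\item[(A1)] $U$ is conservative;
\item[(A2)] admissible diagrams have colimits in $\ck$, and $U$ preserves them;
\item[(A3)] for each $X\in\cv_\lambda$ there is a free object $FX$ on $X$.
\end{enumerate}
\end{defi}

Such a $U$ has a left adjoint. Indeed, writing any $X\in\cv$ as a
$\lambda$-filtered colimit of objects $X_i\in\cv_\lambda$, we have
$$\ck(\colim_i FX_i,-)\cong\lim\nolimits_i\ck(FX_i,-)\cong
\lim\nolimits_i U^{X_i}\cong U^X.$$
We denote the left adjoint by $F$, the unit by $\eta$, and the counit by $\eps$.

\begin{propo}\label{comparison}
Let $U\colon\ck\to\cv$ and $U'\colon\ck'\to\cv$ be $\lambda$-algebraic, and let
$\Phi\colon\ck\to\ck'$ be a $\cv$-functor with $U'\Phi=U$. If $(\Phi FX,\eta_X)$
is free on $X$ for each $X\in\cv_\lambda$, then $\Phi$ is an equivalence.
\end{propo}
\begin{proof}
The $\cv$-functor $\Phi$ sends admissible diagrams to admissible diagrams, and it
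preserves their colimits by (A1) and (A2). Let $F'\dashv U'$. The natural map
$F'X\to\Phi FX$ induced by $\eta_X$ is invertible for $X\in\cv_\lambda$, and both
sides preserve $\lambda$-filtered colimits. Hence $(\Phi FX,\eta_X)$ is free on $X$
for every $X\in\cv$. It follows that
$$\Phi_{A,B}\colon\ck(A,B)\longrightarrow\ck'(\Phi A,\Phi B)$$
is invertible when $A=FX$, since it commutes with the isomorphisms of both sides
with $(UB)^X$.

For any $A$, the fork
$$FUFUA\rightrightarrows FUA\xrightarrow{\ \eps_A\ }A$$
on the pair $(\eps_{FUA},FU\eps_A)$ is sent by $U$ to a split coequalizer. By (A1)
and (A2) it is a coequalizer, and $\Phi$ preserves it. Thus $\Phi_{A,B}$ is the map
between two equalizers induced by isomorphisms, and $\Phi$ is fully faithful.

In the same way, any $A'\in\ck'$ is the coequalizer of a $U'$-split pair between
free objects, which we can take to be $\Phi FY$ and $\Phi FX$. By fullness this
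pair is the image of a pair $FY\rightrightarrows FX$, necessarily $U$-split. Then
$\Phi$ sends the coequalizer of the latter to an object isomorphic to $A'$.
\end{proof}

The cases of monads and of theories follow at once.

\begin{propo}\label{monads}
A $\cv$-category $\ck$ admits a $\lambda$-algebraic $\cv$-functor if and only if
$\ck\simeq\Alg(T)$ for some $\lambda$-ary monad $T$.
\end{propo}
\begin{proof}
If $T$ is $\lambda$-ary, the forgetful $\cv$-functor of $\Alg(T)$ satisfies (A1)
and (A3). It satisfies (A2) by Lemma~\ref{powers}, because $T$ and $T^2$ preserve
the colimits in question.

Conversely, if $U$ is $\lambda$-algebraic then the monad $T=UF$ is $\lambda$-ary.
The $\cv$-functor $\Phi\colon\ck\to\Alg(T)$ given by $\Phi A=(UA,U\eps_A)$ sends
$FX$ to the free algebra $(TX,\mu_X)$, so Proposition~\ref{comparison} applies.
\end{proof}

\begin{propo}\label{theories}
A $\cv$-category $\ck$ admits a $\lambda$-algebraic $\cv$-functor if and only if
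$\ck\simeq\Pw(\ct,\cv)$ for some $\cv_\lambda$-theory $\ct$.
\end{propo}
\begin{proof}
Given a theory $\ct$, let $U'\colon\Pw(\ct,\cv)\to\cv$ be evaluation at $I$. The map
$\pi_X\colon X\cong[I,X]\to\ct(X,I)$ given by $\tau$ exhibits $X$ as the power of
$I$ by $X$ in $\ct$. It therefore induces an isomorphism $M(X)\cong(U'M)^X$,
$\cv$-natural in $M\in\Pw(\ct,\cv)$. This gives (A1). It also shows, by the Yoneda
lemma, that $(\ct(X,-),\pi_X)$ is free on $X$; this gives (A3).

For (A2), let $D$ be admissible and let $M$ be its pointwise colimit in
$[\ct,\cv]$. Evaluating $D$ at $X$ gives $(U'D)^X$, which is $\lambda$-filtered or
is a pair with a split coequalizer. So $(-)^Z$ preserves its colimit for
$Z\in\cv_\lambda$. Hence the comparison $M(Z\otimes X)\to M(X)^Z$ is a colimit of
isomorphisms, and $M$ lies in $\Pw(\ct,\cv)$.

Conversely, let $U\colon\ck\to\cv$ be $\lambda$-algebraic. Put
$\ct(X,Y)=\ck(FY,FX)$ for $X,Y\in\cv_\lambda$, and let $\tau$ act as $F$. Since $F$
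preserves copowers, $\ct$ is a $\cv_\lambda$-theory and $\Phi A=\ck(F-,A)$ defines
a $\cv$-functor $\Phi\colon\ck\to\Pw(\ct,\cv)$. Replace $U$ by the isomorphic
$\ck(FI,-)$; then $U'\Phi=U$ and the unit $\eta_X$ becomes $\pi_X$. As
$\Phi FX=\ct(X,-)$, we conclude by Proposition~\ref{comparison}.
\end{proof}

\section{Languages and terms}\label{languages}

We recall the syntax of~\cite{RT}, and then construct free objects and colimits.

\begin{defi}
A ($\lambda$-ary) {\em language} $\LL$ is a set of function symbols $f:(X,Y)$, each
with two arities $X,Y\in\cv_\lambda$. An {\em $\LL$-structure} is an object
$A\in\cv$ with a morphism $f_A\colon A^X\to A^Y$ for each symbol. A morphism
$h\colon A\to B$ of $\cv$ is a {\em homomorphism} if $h^Yf_A=f_Bh^X$ for each symbol.

In the $\cv$-category $\Str(\LL)$ of $\LL$-structures, the hom-object from $A$ to
$B$ is the joint equalizer, over all the symbols, of the two composites
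$$[A,B]\to[A^Y,B^Y]\xrightarrow{[f_A,1]}[A^X,B^Y],\qquad
[A,B]\to[A^X,B^X]\xrightarrow{[1,f_B]}[A^X,B^Y].$$
We write $U\colon\Str(\LL)\to\cv$ for the forgetful $\cv$-functor.
\end{defi}

Thus a lifting of a $\cv$-functor $P\colon\ck\to\cv$ to $\Str(\LL)$ amounts to a
$\cv$-natural transformation $P^X\to P^Y$ for each symbol $f:(X,Y)$. This is also
the universal property of the pullback that defines $\Str(\LL)$ in
\cite[Definition~3.3]{RT}, so the two definitions agree.

Products, equalizers, and powers of structures are computed as in $\cv$, because
each $(-)^X$ preserves them. For instance, $f_{B^W}$ is $(f_B)^W$ up to the
isomorphisms $(B^W)^X\cong(B^X)^W$, and applying $(-)^W$ to the equalizer above
gives $\Str(\LL)(A,B)^W\cong\Str(\LL)(A,B^W)$. A {\em substructure} is a
homomorphism $m$ that is a monomorphism in $\cv$. Since each $m^Y$ is then a
monomorphism too, $h$ is a homomorphism whenever $mh$ is one.

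\begin{defi}\label{terms}
The ($\lambda$-ary) {\em terms} $t:(X,Y)$ of $\LL$, and their interpretations
$t_A\colon A^X\to A^Y$ in a structure $A$, are generated by four rules:
\begin{enumerate}
\item a morphism $g\colon Y\to X$ of $\cv_\lambda$ is a term $g:(X,Y)$, and
$g_A=A^g$;
\item a symbol $f:(X,Y)$ is a term, interpreted as $f_A$;
\item from $t:(X,Y)$ and $Z\in\cv_\lambda$ one forms $t^Z:(Z\otimes X,Z\otimes Y)$,
interpreted as $(t_A)^Z$;
\item from $t_j:(X_j,Y_j)$, indexed by an ordinal $J<\lambda$, and
$s:(\sum_jY_j,W)$ one forms $s(t_J):(\sum_jX_j,W)$, interpreted as
$s_A\circ\prod_j(t_j)_A$.
\end{enumerate}
Here the isomorphisms $A^{Z\otimes X}\cong(A^X)^Z$ and
$A^{\sum X_j}\cong\prod A^{X_j}$ are understood. When $J=1$ we write $s(t)$.

For any $X,Y\in\cv$, an {\em extended term} $t:(X,Y)$ is a $\cv$-natural
transformation $U^X\to U^Y$ on $\Str(\LL)$. It is {\em $\lambda$-ary} if
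$X,Y\in\cv_\lambda$.
\end{defi}

The terms form a set. Each of them determines a $\lambda$-ary extended term: the
interpretations in (1) and (2) are $\cv$-natural in $A$, and $\cv$-naturality is
stable under powers, products, and composition. In~\cite{RT} extended terms are
introduced as morphisms $FY\to FX$ between free structures, interpreted by
precomposition. By the Yoneda lemma this is the same notion, free structures being
provided by Proposition~\ref{free} below.

For $t:(X,Y)$ and $x\colon X\to A$, we write $t_A(x)\colon Y\to A$ for the result
of applying $t_A$ to the element $I\to A^X$ that names $x$. Then
$$g_A(x)=x\circ g,\qquad s(t)_A(x)=s_A(t_A(x)),$$
and by naturality $h\circ t_A(x)=t_B(h\circ x)$ for every homomorphism
$h\colon A\to B$. Power terms give a converse.

\begin{lemma}\label{hom}
Let $A$ and $B$ be structures. A morphism $h\colon A\to B$ of $\cv$ is a
homomorphism provided that
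$$h\circ(f^Z)_A(u)=(f^Z)_B(h\circ u)$$
for each symbol $f:(X,Y)$, each $Z\in\cv_\lambda$, and each
$u\colon Z\otimes X\to A$.
\end{lemma}
\begin{proof}
The equation says that $h^Yf_A$ and $f_Bh^X$ agree on the transpose $Z\to A^X$ of
$u$. Now use the density of $\cv_\lambda$.
\end{proof}

Next we bound the substructure generated by a morphism.

\begin{lemma}\label{generated}
For each $X\in\cv$ there is a set $\mathcal S$ of structures such that every
morphism $x\colon X\to A$ into a structure $A$ factors through a substructure
$B\rightarrowtail A$ with $B\in\mathcal S$.
\end{lemma}
\begin{proof}
Put $HW=\sum_{f}W^{X_f}\otimes Y_f$, the sum being over the symbols $f:(X_f,Y_f)$.
The functor $H$ preserves $\lambda$-filtered colimits, and structures and
homomorphisms are just $H$-algebras $a\colon HA\to A$ and their morphisms. By
recursion on $i<\lambda$, let $m_i\colon B_i\rightarrowtail A$ be the image of the
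morphism
$$X+\textstyle\sum_{j<i}HB_j\longrightarrow A$$
with components $x$ and $a\circ Hm_j$. These subobjects form an increasing chain.
Let $B$ be its colimit and $m\colon B\to A$ the induced morphism. Any two morphisms
from an object of $\cv_\lambda$ to $B$ factor through a common $B_i$, so $m$ is a
monomorphism. Each $a\circ Hm_i$ factors through $m_{i+1}$, and $HB=\colim HB_i$;
hence $a\circ Hm$ factors through $m$. Thus $B$ is a substructure of $A$, and $x$
factors through it.

Let now $A$ and $x$ vary. By induction on $i$ and cowellpoweredness, there is only
a set of possible objects $B_i$ up to isomorphism. Since $\cv_0$ is locally small,
the same is true of the chains, of their colimits $B$, and of the structures on
these.
\end{proof}

\begin{propo}\label{free}
Let $\cl$ be a full subcategory of $\Str(\LL)$ closed under products, powers, and
substructures. Then $\cl$ is cocomplete and has a free object on every $X\in\cv$.
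\end{propo}
\begin{proof}
As equalizers are substructures, $\cl_0$ is complete. We have to represent the
$\cv$-functors $P\colon\cl\to\cv$ of the three forms
$$U^X,\qquad\lim\nolimits_d\cl(D_d,-),\qquad\cl(C,-)^W,$$
where $D$ is a small diagram in $\cl$, $C\in\cl$, and $W\in\cv$. Each of them
preserves powers and limits. So, by Lemma~\ref{powers} and fact (c), it suffices to
find a solution set for $\cv_0(I,P-)$.

In each case an element of $\cv_0(I,PA)$ is a morphism $x\colon X\to A$ of $\cv$
with a fixed domain. In the second case $X=\sum_dD_d$, and the components of $x$
must form a cocone of homomorphisms. In the third $X=W\otimes C$, and the transpose
$C\to A^W$ must be a homomorphism. By Lemma~\ref{generated} we can write $x=mx'$
for a substructure $m\colon B\rightarrowtail A$ with $B\in\mathcal S$; note that
$B\in\cl$. Since $m$ and $m^W$ are substructures, $x'$ satisfies the same condition
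as $x$. Hence the elements of the sets $\cv_0(I,PB)$, for
$B\in\mathcal S\cap\cl$, form a solution set.
\end{proof}

\section{Enriched equational theories}\label{equations}

\begin{defi}
An {\em equation} $(s=t)$ is a pair of extended terms with the same arities; it
{\em holds} in a structure $A$ if $s_A=t_A$. For a class $\EE$ of equations,
$\Mod(\EE)$ is the full subcategory of $\Str(\LL)$ on the structures in which they
all hold. A set of equations between $\lambda$-ary extended terms is an
{\em extended $\lambda$-ary equational theory}. A set of equations between the
terms generated by rules (1)--(4) is a {\em $\lambda$-ary equational theory}.
\end{defi}

\begin{lemma}\label{closure}
Let $(s=t)$ be an equation of arity $(X,Y)$. The structures in which it holds are
closed under products, powers, and substructures. Moreover, if it holds in each
$A_i$, and $c_i\colon A_i\to C$ are homomorphisms such that the $c_i^X$ are jointly
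epimorphic, then it holds in $C$.
\end{lemma}
\begin{proof}
Let $h_i\colon B\to A_i$ be homomorphisms, jointly monomorphic in $\cv$, into
structures where the equation holds. Then the $h_i^Y$ are jointly monomorphic, and
$$h_i^Ys_B=s_{A_i}h_i^X=t_{A_i}h_i^X=h_i^Yt_B;$$
so $s_B=t_B$. This covers products and substructures, and the last claim follows
likewise from $s_Cc_i^X=c_i^Ys_{A_i}=c_i^Yt_{A_i}=t_Cc_i^X$. Finally, since $U^X$
and $U^Y$ preserve powers, $\cv$-naturality identifies $s_{A^W}$ and $t_{A^W}$ with
$(s_A)^W$ and $(t_A)^W$.
\end{proof}

\subsection{Main results}

We first go from equations to algebraic functors, and then back.

\begin{propo}\label{models}
If $\EE$ is an extended $\lambda$-ary equational theory, then $\Mod(\EE)$ is
cocomplete and its forgetful $\cv$-functor $U$ is $\lambda$-algebraic.
\end{propo}
\begin{proof}
Cocompleteness and (A3) come from Lemma~\ref{closure} and Proposition~\ref{free}.
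Condition (A1) holds because the inverse of a homomorphism is a homomorphism.

For (A2), let $D$ be admissible and let $c_d\colon D_d\to C$ be the colimit of $UD$
in $\cv$. For each $X\in\cv_\lambda$ the morphisms $c_d^X$ again form a colimit
cocone. Hence there is a unique structure on $C$ that makes every $c_d$ a
homomorphism, and a morphism $h$ from $C$ to a structure is a homomorphism as soon
as every $hc_d$ is. By Lemma~\ref{closure}, $C$ is a model of $\EE$. So $C$ is the
colimit of $D$ in $\Mod(\EE)_0$, and hence in $\Mod(\EE)$ by Lemma~\ref{powers}.
\end{proof}

\begin{propo}\label{term-model}
If $U\colon\ck\to\cv$ is $\lambda$-algebraic, then $\ck\simeq\Mod(\EE)$ for some
$\lambda$-ary equational theory $\EE$.
\end{propo}
\begin{proof}
Let $\LL$ have as symbols of arity $(X,Y)$, for $X,Y\in\cv_\lambda$, all the
$\cv$-natural transformations $\alpha\colon U^X\to U^Y$ on $\ck$. Since
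$U^X\cong\ck(FX,-)$, the Yoneda lemma says that $\alpha\mapsto\alpha_{FX}(\eta_X)$
is a bijection between these and the morphisms $Y\to UFX$. In particular $\LL$ is a
set. Interpreting each symbol by its own components lifts $U$ to a $\cv$-functor
$\Phi\colon\ck\to\Str(\LL)$. Let $\EE$ be the set of all equations between terms,
generated by rules (1)--(4), that hold in $\Phi B$ for every $B\in\ck$. Then $\Phi$
lands in $\Mod(\EE)$.

Fix $X\in\cv_\lambda$, and put $R=\Phi FX$ and $\eta=\eta_X$. For
$Y\in\cv_\lambda$, the bijection above gives two facts:
\begin{enumerate}
\item[(i)] every morphism $Y\to R$ equals $t_R(\eta)$ for some term $t:(X,Y)$,
indeed for some symbol;
\item[(ii)] if $s,t:(X,Y)$ are terms with $s_R(\eta)=t_R(\eta)$, then $(s=t)$ is in
$\EE$.
\end{enumerate}
For (ii), apply the bijection to the $\cv$-natural transformations $s_{\Phi(-)}$
and $t_{\Phi(-)}$.

Now let $A$ be a model of $\EE$ and $x\colon X\to A$ a morphism. By (i) and (ii),
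the rule $t_R(\eta)\mapsto t_A(x)$ defines functions $\cv_0(Y,R)\to\cv_0(Y,A)$.
They are natural in $Y\in\cv_\lambda$, because composing either side with
$g\colon Y'\to Y$ amounts to replacing $t$ by $g(t)$. By density, there is a unique
morphism $h\colon R\to A$ of $\cv$ such that
\begin{equation}\label{formula}
h\circ t_R(\eta)=t_A(x)\qquad\text{for all terms $t$ with input arity $X$.}
\end{equation}
Taking $t=1_X$ gives $h\eta=x$. To see that $h$ is a homomorphism, consider a
symbol $f:(X',Y')$, an object $Z\in\cv_\lambda$, and $u\colon Z\otimes X'\to R$.
Write $u=t_R(\eta)$, using (i). Applying~\eqref{formula} to $f^Z(t)$ and then to
$t$, we get
$$h\circ(f^Z)_R(u)=h\circ f^Z(t)_R(\eta)=f^Z(t)_A(x)=(f^Z)_A(h\circ u),$$
which is the condition of Lemma~\ref{hom}. Any homomorphism that sends $\eta$ to
$x$ satisfies~\eqref{formula}, and so equals $h$.

By Lemma~\ref{powers}, $(R,\eta)$ is therefore free on $X$ in $\Mod(\EE)$. Thus
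$\Phi\colon\ck\to\Mod(\EE)$ is an equivalence, by Propositions~\ref{models}
and~\ref{comparison}.
\end{proof}

We can now assemble the proof of the characterization theorem.

\begin{theo}\label{char}
For any $\cv$-category $\ck$, these conditions are equivalent:
\begin{enumerate}
\item $\ck\simeq\Mod(\EE)$, with $\EE$ an extended $\lambda$-ary equational theory;
\item $\ck\simeq\Mod(\EE)$, with $\EE$ a $\lambda$-ary equational theory;
\item $\ck\simeq\Alg(T)$, with $T$ a $\lambda$-ary monad on $\cv$;
\item $\ck$ is cocomplete, and some object of $\ck$ is a $\lambda$-presentable,
$\cv$-projective strong generator;
\item $\ck\simeq\Pw(\ct,\cv)$, with $\ct$ a $\cv_\lambda$-theory.
\end{enumerate}
\end{theo}
\begin{proof}
Let $(*)$ be the condition that $\ck$ admits a $\lambda$-algebraic $\cv$-functor.
It is equivalent to (3) and to (5) by Propositions~\ref{monads}
and~\ref{theories}. The implication $(*)\Rightarrow(2)$ is
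Proposition~\ref{term-model}, and $(2)\Rightarrow(1)$ holds because terms determine
extended terms.

$(1)\Rightarrow(4)$. By Proposition~\ref{models}, $\ck$ is cocomplete and has a
$\lambda$-algebraic $U$. For $G=FI$ we have $\ck(G,-)\cong U$, so (A1) and (A2)
give the required properties of $G$.

$(4)\Rightarrow(*)$. If $G$ is as in (4), then $\ck(G,-)$ satisfies (A1) and (A2),
and the copower of $G$ by $X$ is free on $X$.
\end{proof}

\begin{rem}
For $\ck=\Alg(T)$, the equivalence $\Phi$ of Proposition~\ref{term-model} commutes
with the forgetful $\cv$-functors, and isomorphisms lift uniquely along both of
these. So $\Phi$ is an isomorphism over $\cv$, as in \cite[Proposition~5.13]{RT}.
\end{rem}

\section{Enriched Birkhoff subcategories}\label{birkhoff-section}

Proposition~\ref{free} also yields the variety theorem \cite[Theorem~6.5]{RT}, by
the classical argument of Birkhoff~\cite{Bi} and Manes~\cite{M}. A
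{\em $\cv$-split quotient} is a homomorphism that is a split epimorphism in $\cv$.
Note that substructures are exactly the monomorphisms of $\Str(\LL)$, since $U$ is
a faithful right adjoint.

\begin{theo}\label{birkhoff}
Suppose that the strong epimorphisms of $\Str(\LL)$ are regular. A full subcategory
$\cl$ of $\Str(\LL)$ is closed under products, powers, substructures, and
$\cv$-split quotients if and only if $\cl=\Mod(\EE)$ for a class $\EE$ of equations
between extended terms of arbitrary arities.
\end{theo}
\begin{proof}
Every $\Mod(\EE)$ has these closure properties by Lemma~\ref{closure}. Conversely,
assume that $\cl$ has them, and let $\EE$ consist of all the equations that hold
throughout $\cl$. We show that each model $A$ of $\EE$ lies in $\cl$.

Put $X=UA$. Let $FX$ and $R$ be the free objects on $X$ in $\Str(\LL)$ and in $\cl$
(Proposition~\ref{free}), and let $\rho\colon FX\to R$ be the canonical
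homomorphism. Then $\Str(\LL)(\rho,B)$ is invertible for every $B\in\cl$. If $\rho$
factors through a substructure $m\colon B\rightarrowtail R$, then $B\in\cl$, so $m$
has a section and is invertible. As $\Str(\LL)_0$ has finite limits, this makes
$\rho$ a strong epimorphism. Hence $\rho$ is the coequalizer of a pair
$s,t\colon K\to FX$. Composing with the counit $FUK\to K$, which is an epimorphism,
we may assume that $K$ is free, so that $s$ and $t$ are extended terms.

Since $\rho s=\rho t$, the equation $(s=t)$ holds in every $B\in\cl$, and therefore
in $A$. So the counit $\eps_A\colon FX\to A$ coequalizes $s$ and $t$, and
$\eps_A=k\rho$ for a homomorphism $k\colon R\to A$. Since $\eps_A$ is a $\cv$-split
quotient, so is $k$; thus $A\in\cl$.
\end{proof}

\end{document}
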